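\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\U}{\mathsf U}
\newcommand{\V}{\mathsf V}
\newcommand{\W}{\mathsf W}

\title[Counting trapped vortex configurations]{On the Number of Configurations of Oppositely Charged Trapped Vortices in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the stationary configurations of $M$ positive and $N$ negative unit vortices in the particle model of a trapped Bose--Einstein condensate. These have been classified for up to five vortices, and there are none when $(M-N)^2\ge M+N\ge2$. We prove that for every $\theta<1$ there is $c>0$ such that, if $(M-N)^2\le\theta(M+N)$ and $M+N$ is large, there are at least $e^{c(M+N)}$ pairwise non-congruent configurations. None of those we construct is collinear or has a rotational symmetry, and no nondegeneracy is assumed. They are obtained from chains of vortices of charge $\pm1$, $\pm2$ and $3$ by opening each multiple vortex into a small Adler--Moser cluster. We also show that the symmetric polynomial system of Dufresne, Harrington, Kevrekidis and Tripoli has infinitely many solutions up to symmetry whenever $M=N\ge3$. This answers the algebraic half of their finiteness question in the negative.
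\end{abstract}

\maketitle

\section{Introduction}

Vortices in a trapped atomic Bose--Einstein condensate behave like interacting particles when their cores are small \cite{KFC}. Each one precesses around the center of the trap, in a direction set by its charge, and is carried along by the flow of the others. When both signs are present the two effects can cancel. It is natural to ask in how many ways this can happen with $M$ positive and $N$ negative unit vortices.

The known examples are small or highly symmetric. Barry and Kevrekidis \cite{BK} studied alternating polygons and alternating collinear states. Barry, Hajir and Kevrekidis \cite{BHK} used generating functions to obtain nested polygons and polygons around a central vortex. For unit charges, all these families have $|M-N|\le1$. Dufresne, Harrington, Kevrekidis and Tripoli \cite{DHKT} combined invariant theory with Gr\"obner bases to find every configuration of at most five vortices; there are at most two for each such pair $(M,N)$. They also found three configurations of six vortices, including a new one with $(M,N)=(4,2)$. They left larger numbers of vortices open, and asked whether the vortex equations, and the symmetric polynomial system derived from them, have finitely many solutions up to symmetry \cite[Question~1]{DHKT}.

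For relative equilibria of classical point vortices, Morse theory gives lower bounds when the circulations are positive \cite{Palmore,Roberts}, and finiteness holds for generic circulations \cite{Xue}. Such arguments do not carry over directly to the charges $\pm1$. The obstacle is that, without a trap, certain groups of $d^2$ unit vortices of total charge $d$ are in equilibrium on their own, at every scale. They sit at the roots of consecutive Adler--Moser polynomials \cite{AM,BC}; see \cite{LY} for a survey.

The purpose of this paper is to turn these groups into a source of solutions. Our main result, Theorem~\ref{thm:main}, gives at least $e^{c(M+N)}$ different configurations throughout the range $(M-N)^2\le\theta(M+N)$, for any fixed $\theta<1$ and large $M+N$. The theorem is false for $\theta=1$. We know of no earlier published result showing that the number of configurations is even unbounded.

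Clustered equilibria were produced by singular continuation, in a setting without a trap, by O'Neil \cite{ONeil}. The relation between multiple vortices and degenerate Adler--Moser configurations is discussed in \cite{DK,KWCC}. The new work here lies in making such a construction succeed for a number of clusters proportional to $M+N$. This requires estimates that are uniform over exponentially many chains, and a sign argument showing that the ambient flow can hold every cluster open.

The paper is arranged as follows. Section~\ref{sec:chains} introduces the equations and the chains. Section~\ref{sec:est} contains the estimates for chains, and Section~\ref{sec:open} converts chains into configurations of unit vortices. In Section~\ref{sec:results} we prove the main theorem and treat the finiteness question. Section~\ref{sec:refined} extends the count to more accurate particle models, and the final section lists what remains open.

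\section{From vortices to chains}\label{sec:chains}

Let $n=M+N$ and $\nu=M-N$. After exchanging the signs we may assume $\nu\ge0$. A stationary configuration consists of distinct points $z_1,\dots,z_n\in\mathbb C$, carrying $M$ charges $S_j=1$ and $N$ charges $S_j=-1$, such that
\begin{equation}\label{sys}
\bar z_j+\sum_{k\ne j}\frac{S_jS_k}{z_j-z_k}=0,\qquad j=1,\dots,n.
\end{equation}
This is the system studied in \cite{DHKT}. Its symmetries are rotations, reflections, permutations of like charges and, if $M=N$, the exchange of signs. Solutions that are not congruent as point sets are therefore different up to symmetry.

We use the classical virial identity repeatedly.

\begin{lemma}\label{lem:virial}
For distinct points $z_j$ with real charges $q_j$, $j\in I$, and any $a\in\mathbb C$,
\[
\sum_{j\in I}(z_j-a)\sum_{k\in I\setminus\{j\}}\frac{q_jq_k}{z_j-z_k}
=\Gamma_I:=\frac12\Big[\Big(\sum_Iq_j\Big)^2-\sum_Iq_j^2\Big].
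\]
In particular, System~\eqref{sys} has no solution if $\nu^2\ge n\ge2$.
\end{lemma}

\begin{proof}
The terms $(j,k)$ and $(k,j)$ add up to $q_jq_k$. For a solution of \eqref{sys} this gives $\sum|z_j|^2=(n-\nu^2)/2$.
\end{proof}

\subsection{Chains of multiple vortices}

From a distance, a tight group of $d^2$ unit vortices of total charge $\pm d$ looks like one vortex of charge $\pm d$ on which the trap acts $d^2$ times. We therefore consider integer charges $q_1,\dots,q_m$ at real \emph{sites} $x_1<\dots<x_m$, and the forces
\[
e_j(x)=q_j^2x_j+q_jf_j(x_j),\qquad f_j(z)=\sum_{k\ne j}\frac{q_k}{z-x_k}.
\]
We call $q_j^2$ the \emph{mass} of site $j$. The site is \emph{light} if $|q_j|=1$ and \emph{heavy} otherwise. A \emph{run} is a set of consecutive sites.

Fix $\theta\in(0,1)$, assume $\nu^2\le\theta n$, and put
\[
\alpha=\frac{1+\theta}2,\qquad \Lambda=\sqrt{n/\alpha},\qquad
\varepsilon=\frac{1-\sqrt{\theta/\alpha}}4 .
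\]
Let $L$ be a positive integer, to be fixed in Lemma~\ref{lem:sign}. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $\theta$. In particular, those appearing before $L$ is fixed do not depend on $L$. We always take $n$ large in terms of $\theta$ and $L$.

Our charge sequences are concatenations of the blocks
\[
\U=(1,-1),\qquad \V=(2,-2),\qquad \W=(3,-2).
\]
Such a \emph{word} is \emph{admissible} if it has mass $n$, contains exactly $\nu$ blocks $\W$, and satisfies the following conditions.
\begin{itemize}
\item[(A1)] Every block $\V$ or $\W$ is immediately preceded by $L$ blocks $\U$ and immediately followed by $L$ blocks $\U$.
\item[(A2)] There is mass at least $\varepsilon n$ on each side of every block $\V$ or $\W$.
\item[(A3)] There is mass at least $\Lambda$ between any two blocks $\W$.
\end{itemize}
An admissible word has total charge $\nu$. Write $q_j=r_j+\sigma_j$, where $\sigma_j=1$ if $q_j=3$ and $\sigma_j=0$ otherwise. The partial sums of the $r_j$ lie in $\{0,1,2\}$ and end at $0$. Thus every run $I$ satisfies
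\begin{equation}\label{runs}
\Big|\sum_Ir_j\Big|\le2,\qquad \sum_I\sigma_j\le1+\Lambda^{-1}\sum_Iq_j^2 .
\end{equation}

\begin{lemma}\label{lem:Gamma}
In an admissible word, $\Gamma_I\le-1$ for every run $I$ of at least two sites.
\end{lemma}

\begin{proof}
As $\Gamma_I$ is an integer, it suffices to show that it is negative. Let $k=\sum_I\sigma_j\le\nu$, so that $|\sum_Iq_j|\le k+2$. If all sites of $I$ are light, their signs alternate and $|\sum_Iq_j|\le1$, while the mass is at least $2$. If $I$ has a heavy site, its mass is at least $5$ when $k=0$ and at least $10$ when $k=1$. If $k\ge2$, then
\[
(k+2)^2\le(k-1)(k+14)<(k-1)\Lambda\le\sum_Iq_j^2,
\]
because $\Lambda>\nu+14$ for large $n$.
\end{proof}

\section{Locating the chains: exploiting the alternation of charges}\label{sec:est}

Fix an admissible word, and let $\mathcal K$ be the set of $x$ with $x_1<\dots<x_m$ and $\sum_j|e_j(x)|\le1$. The estimates of this section hold for \emph{every} $x\in\mathcal K$. This is what allows us to dispense with uniqueness and nondegeneracy.

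\subsection{Density and gaps}

We record two consequences of \eqref{runs}. If $a_j\ge0$ is monotone on a run $I$, summation by parts gives
\begin{equation}\label{abel}
\Big|\sum_Ir_ja_j\Big|\le2\max_Ia_j .
\end{equation}
If the superlevel sets of a function $\varphi\ge0$ are intervals, integration over the levels gives
\begin{equation}\label{cake}
\sum_j\sigma_j\varphi(x_j)\le\sup\varphi+\Lambda^{-1}\sum_jq_j^2\varphi(x_j).
\end{equation}

\begin{lemma}\label{lem:density}
Let $x\in\mathcal K$ and $\mu=\sum q_j^2\delta_{x_j}$. Then $\sum q_j^2x_j^2\le n$, and $\mu(J)\le Cn|J|$ for every interval $J$ of length $|J|\ge1/n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:virial},
\[
\sum q_j^2x_j^2=\frac{n-\nu^2}2+\sum x_je_j\le \frac n2+\max|x_j|,
\]
which implies the first claim. For the second, put
\[
g(z)=\sum\frac{q_j}{z-x_j},\qquad G(z)=\sum\frac{q_j^2}{z-x_j}.
\]
Partial fractions give the following identity, whose case $e=0$ goes back to \cite[Section~4]{BHK}:
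\begin{equation}\label{ode}
g(z)^2=-G'(z)+2\sum_j\frac{e_j-q_j^2x_j}{z-x_j}.
\end{equation}
Fix $\xi\in\mathbb R$, let $z=\xi+iy$ with $1/n\le y\le1$, and set
\[
u(y)=-\operatorname{Im}G(z)=\sum\frac{q_j^2\,y}{|z-x_j|^2},\qquad
\Sigma(y)=\sum\frac{q_j^2}{|z-x_j|}.
\]
Then $u(1)\le n$ and $\mu([\xi-y,\xi+y])\le2yu(y)$. It is enough to prove $u\le Cn$, uniformly in $\xi$.

Integration by parts gives $|\sum r_j/(z-x_j)|\le2\int_{\mathbb R}|z-s|^{-2}ds=2\pi/y$. Together with \eqref{cake}, this yields $|g|\le C/y+\Sigma/\Lambda$. Hence, with $\alpha'=(1+\alpha)/2<1$,
\[
|g|^2\le Cy^{-2}+\alpha'\Sigma^2/n .
\]
By Cauchy--Schwarz, $2|\sum q_j^2x_j/(z-x_j)|\le2\sqrt{nu/y}\le(n+u)y^{-1/2}$. So \eqref{ode} gives
\begin{equation}\label{du}
|u'|\le|G'|\le Cy^{-2}+(n+u)y^{-1/2}+\alpha'\Sigma^2/n .
\end{equation}
We use this twice. First, Cauchy--Schwarz gives $\Sigma^2\le nu/y$. Integrating \eqref{du} from $y$ to $1$, we get
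\[
u(y)\le Cn+\int_y^1\big(s^{-1/2}+\alpha's^{-1}\big)u(s)\,ds,
\]
and Gronwall's inequality gives $u(y)\le Cny^{-\alpha'}$. Therefore $\mu([\xi-R,\xi+R])\le CnR^{1-\alpha'}$ for $1/n\le R\le1$.

Second, split $\Sigma$ at distance $R=y^{1/4}$ from $\xi$, and apply Cauchy--Schwarz only to the near part:
\[
\frac{\Sigma^2}n\le\frac{2\mu([\xi-R,\xi+R])}n\,\frac uy+\frac{2n}{R^2}
\le Cy^{(1-\alpha')/4-1}u+2ny^{-1/2}.
\]
The coefficient of $u$ in \eqref{du} is now integrable on $(0,1)$, and Gronwall's inequality gives $u\le Cn$.
\end{proof}

\begin{corollary}\label{cor:far}
Let $x\in\mathcal K$, $\xi\in\mathbb R$ and $R>0$. If the sites of a run $I$ lie on one side of $\xi$, at distance at least $R$, then
\[
\sum_I\frac{\sigma_k}{|\xi-x_k|}+\Big|\sum_I\frac{q_k}{\xi-x_k}\Big|\le\frac CR+C\sqrt n\log n .
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:density}, at most $C$ sites lie within $1/n$ of $\xi$, and a dyadic decomposition shows that the other sites satisfy $\sum q_k^2/|\xi-x_k|\le Cn\log n$. Now \eqref{cake} bounds the sum involving $\sigma_k$, and \eqref{abel} bounds the one involving $r_k$.
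\end{proof}

\begin{lemma}\label{lem:gaps}
There is $c_0=c_0(\theta)>0$ such that, for $x\in\mathcal K$:
\begin{itemize}
\item[(a)] $x_{i+1}-x_i\ge c_0/n$ for all $i$;
\item[(b)] $|x_j|\le C$ and $|f_j(x_j)|\le C$ at every heavy site $j$;
\item[(c)] $x_{i+1}-x_i\le C/n$ if the sites $i,i+1$ form a block $\V$ or $\W$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\ell=x_{i+1}-x_i$.

(a) Let the integer $A=A(\theta)$ bound the number of sites in a closed interval of length $1/n$. Let $T>1$ and suppose that $T^A\ell\le1/(An)$. For $0\le p\le A$, let $I_p$ be the maximal run containing $i,i+1$ whose gaps are all at most $T^p\ell$. Then $2\le|I_p|\le A$, so $I_p=I_{p+1}=:I$ for some $p<A$. Put $R=T^{p+1}\ell\le1/n$. The run $I$ has diameter at most $AR/T$, and all other sites are further than $R$ from it. Multiply $e_j$ by $x_j-x_i$ and sum over $I$. Lemmas~\ref{lem:virial} and~\ref{lem:Gamma}, the bound $|x_j|\le\sqrt n$ and Corollary~\ref{cor:far} give
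\[
1\le|\Gamma_I|\le\frac{CR}T\Big(\frac1R+\sqrt n\log n\Big)\le\frac CT .
\]
This is false for a suitable $T=T(\theta)$.

(b) By (A2), $\varepsilon nx_j^2\le\sum q_k^2x_k^2\le n$. The bound on $f_j(x_j)$ follows from $|e_j|\le1$.

(c) We first claim that $\sum_{k>i}q_k^2x_k\ge cn$. By Lemma~\ref{lem:density} there is $\delta=\delta(\theta)>0$ with $\mu([-\delta,\delta])\le\varepsilon n/2$. If $x_{i+1}\ge0$, the claim follows from (A2). Otherwise the same argument gives $\sum_{k\le i}q_k^2x_k\le-cn$, and we use $|\sum q_k^2x_k|=|\sum e_k|\le1$. Summing $e_k$ over $k>i$ now gives
\[
cn\le-\sum_{j\le i<k}\frac{(r_j+\sigma_j)(r_k+\sigma_k)}{x_k-x_j}.
\]
The terms $\sigma_j\sigma_k$ contribute at most $0$ to the right side. By \eqref{abel} and Corollary~\ref{cor:far}, the mixed terms contribute at most $C/\ell+C\sqrt n\log n$. For the terms $r_jr_k$, write $1/(x_k-x_j)=\int_0^\infty e^{-sx_k}e^{sx_j}ds$ and apply \eqref{abel} to each factor; they contribute at most $4/\ell$. Thus $cn\le C/\ell$ for large $n$.
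\end{proof}

\subsection{The flow at a heavy site}

A cluster placed at a heavy site $j$ will be held open by a balance between the trap and the coefficient
\[
\lambda_j=\tfrac12f_j''(x_j)=\sum_{k\ne j}\frac{q_k}{(x_j-x_k)^3}.
\]
This coefficient vanishes at the center of a symmetric chain. The blocks were chosen so that it cannot be small.

\begin{lemma}\label{lem:sign}
There is $L=L(\theta)$ such that $-Cn^3\le\lambda_j\le-cn^3$ at every heavy site $j$, for every admissible word and every $x\in\mathcal K$.
\end{lemma}

\begin{proof}
The bound $|\lambda_j|\le Cn^3$ follows from Lemma~\ref{lem:gaps}(a). If $q_j=-2$, replace all $(x_k,q_k)$ by $(-x_k,-q_k)$, which changes neither $\lambda_j$ nor $f_j(x_j)$. By (A1), we may thus assume that for at least $2L$ steps the charges met on leaving $x_j$ are
\[
-1,1,-1,1,\dots\ \text{ to the left},\qquad -p,1,-1,1,\dots\ \text{ to the right},
\]
where $p\in\{2,3\}$. Let $b$ be the distance to the right neighbor, so $c_0/n\le b\le C/n$. Put $\phi(s)=s^{-3}-3b^{-2}s^{-1}$. By Lemma~\ref{lem:gaps}(b),
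\[
\lambda_j=\sum_{k\ne j}q_k\phi(x_j-x_k)+O(n^2).
\]
Let $R=c_0L/n$, with $L$ so large that $R\ge b+c_0/n$. By Lemma~\ref{lem:gaps}(a) and Corollary~\ref{cor:far}, the sites further than $R$ from $x_j$ contribute $O(n^3/L+n^{5/2}\log n)$.

For $0<s\le R$, let $w_-(s)$ and $w_+(s)$ be minus the total charge in $[x_j-s,x_j)$ and in $(x_j,x_j+s]$, respectively. Let $w=w_+-w_-$. Since $\phi$ is odd, the remaining sites contribute
\[
\int_{(0,R]}\phi\,dw=\phi(R)w(R)-\int_0^Rw(s)\,\phi'(s)\,ds,
\qquad \phi'(s)=\frac3{s^2}\Big(\frac1{b^2}-\frac1{s^2}\Big).
\]
The boundary term is $O(n^3/L)$. We have $w_-\in\{0,1\}$ throughout, whereas $w_+=0$ on $(0,b)$ and $w_+\in\{p-1,p\}$ on $[b,R]$. Hence $w$ and $\phi'$ are both $\le0$ before $b$ and both $\ge0$ after $b$. Moreover $w\ge1$ on $[b,b+c_0/n)$. Therefore
\[
\int_0^Rw\phi'\,ds\ge\phi(b+c_0/n)-\phi(b)\ge cn^3 .
\]
Altogether $\lambda_j\le-cn^3+Cn^3/L+Cn^{5/2}\log n$, with $c$ and $C$ independent of $L$. Choose $L\ge4C/c$, and then take $n$ large.
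\end{proof}

We fix this $L$ from now on.

\subsection{Existence of chains}

Let $\mathcal D\subset\mathcal K$ be the open set where $\sum|e_j|<1$. By Lemmas~\ref{lem:density} and~\ref{lem:gaps}(a), $\mathcal K$ is compact and contains $\overline{\mathcal D}$. We use the standard properties of the Brouwer degree \cite{Deimling}.

\begin{lemma}\label{lem:degree}
The map $e=(e_1,\dots,e_m)$ satisfies $\deg(e,\mathcal D,0)=1$.
\end{lemma}

\begin{proof}
Replace each product $q_jq_k$, $j\ne k$, in the definition of $e$ by $\gamma_{jk}=(1-t)q_jq_k-t$, for $0\le t\le1$. By Lemma~\ref{lem:Gamma}, $\sum_{j<k,\ j,k\in I}\gamma_{jk}\le-1$ for every run $I$ of at least two sites.

The zeros of the deformed maps are bounded, because they satisfy $\sum q_j^2x_j^2=-\sum_{j<k}\gamma_{jk}$. They also stay away from collisions. Indeed, suppose that along a convergent sequence of zeros exactly the sites of a run $I$, $|I|\ge2$, tend to some point. Multiplying the $j$-th equation by $x_j-x_i$, for a fixed $i\in I$, and summing over $I$ would give $\sum_{j<k,\ j,k\in I}\gamma_{jk}\to0$.

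So the degree on the whole chamber $x_1<\dots<x_m$ is defined and independent of $t$. At $t=1$ the map is the gradient of
\[
\tfrac12\sum q_j^2x_j^2-\sum_{j<k}\log(x_k-x_j),
\]
which is proper and has a positive definite Hessian. The degree is therefore $1$. At $t=0$ all zeros lie in $\mathcal D$, and excision completes the proof.
\end{proof}

\section{From chains to solutions of \eqref{sys}}\label{sec:open}

\subsection{Model clusters}

For $d\in\{2,3\}$, a \emph{$d$-cluster} is a pair of real monic polynomials $P,Q$, of degrees $d(d+1)/2$ and $d(d-1)/2$, that have the same sum of roots and whose product has $d^2$ distinct roots $\zeta_a$. The coefficients identify the $d$-clusters with an open subset of $\mathbb R^{d^2-1}$. Put $S_a=1$ at the roots of $P$ and $S_a=-1$ at those of $Q$, and write $\sum_+$ for a sum over the roots of $P$. Let
\[
p_k=\sum S_a\zeta_a^k,\quad s_k=\sum\zeta_a^k,\quad \mathcal I=\sum|\zeta_a|^2,\quad
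F_a=\sum_{b\ne a}\frac{S_aS_b}{\zeta_a-\zeta_b},
\]
and let $v_a=Q(\zeta_a)^2/P'(\zeta_a)^2$ at the roots of $P$. Note that $p_0=d$ and $p_1=0$. Pairing terms as in Lemma~\ref{lem:virial}, we find that the moments $m_k^0=\sum F_a\zeta_a^k$ satisfy
\begin{equation}\label{low}
m_0^0=m_1^0=0,\qquad m_2^0=dp_1-s_1=-s_1 .
\end{equation}
Partial fractions give the classical identity
\begin{equation}\label{tk}
B:=P''Q-2P'Q'+PQ''=2PQ\sum_a\frac{F_a}{\zeta-\zeta_a}.
\end{equation}
The polynomial $B$ vanishes on the Adler--Moser families
\begin{align*}
d=2:&\quad P=\zeta^3+t,&&Q=\zeta,\\
d=3:&\quad P=\zeta^6+5t\zeta^3+\tau\zeta-5t^2,&&Q=\zeta^3+t .
\end{align*}
On these families $p_2=s_2=0$, while $p_3=-3t$ and $p_3=-12t$ respectively. The \emph{model cluster} is the member with $t=1$ and, for $d=3$, $\tau=0$. Its roots are distinct. Let $\kappa_d>0$ be the value of $-\mathcal I/p_3$ at the model cluster, and define
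\begin{align*}
d=2:&\quad \rho^0=(m_2^0,m_3^0),&&\beta^0=\mathcal I+\kappa_2p_3,\\
d=3:&\quad \rho^0=(m_2^0,\dots,m_7^0),&&\beta^0=\Big(\mathcal I+\kappa_3p_3,\ \sum\nolimits_+v_a\bar\zeta_a\Big).
\end{align*}
In both cases $(\rho^0,\beta^0)$ is a smooth map with values in $\mathbb R^{d^2-1}$.

\begin{lemma}\label{lem:model}
The model cluster is a nondegenerate zero of $(\rho^0,\beta^0)$. It is the center of an open ball $\mathcal U_d$ whose closure consists of $d$-clusters and contains no other zero. On this closure $|p_2|+|s_2|\le C|\rho^0|$ and, for $d=3$, $\sum_+Q(\zeta_a)/P'(\zeta_a)^3\ge c$.
\end{lemma}

\begin{proof}
By \eqref{low} and \eqref{tk}, $B=2PQ\sum_{k\ge2}m_k^0\zeta^{-k-1}$ near infinity. So an invertible triangular matrix relates $\rho^0$ to the coefficients of $\zeta,1$ in $B$ if $d=2$, and to those of $\zeta^6,\dots,\zeta$ if $d=3$.

For $d=2$, write $P=\zeta^3+a_2\zeta^2+a_1\zeta+t$ and $Q=\zeta+a_2$. Then $B=4a_2\zeta+2a_2^2-2a_1$. For $d=3$, vary the model transversally to the family, by
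\[
\delta P=a_5\zeta^5+a_4\zeta^4+a_3\zeta^3+a_2\zeta^2+a_0,\qquad \delta Q=a_5\zeta^2+b_1\zeta .
\]
The first variation of $B$ is
\[
4a_5\zeta^6+(18b_1-6a_4)\zeta^5-6a_3\zeta^4-4a_2\zeta^3+12a_4\zeta^2+6(a_3+a_0)\zeta+2a_2-10a_5 .
\]
In both cases $\rho^0$ is a submersion at the model, and its zero set nearby is the Adler--Moser family. Since $p_2$ and $s_2$ vanish on the family, they are bounded by $C|\rho^0|$.

It remains to restrict $\beta^0$ to the family. For $\tau=0$, $\mathcal I$ is proportional to $t^{2/3}$ and $p_3$ to $t$. Thus $\mathcal I+\kappa_dp_3$ vanishes at $t=1$, with $t$-derivative $-\mathcal I/3\ne0$. This settles $d=2$.

For $d=3$, the family satisfies $\zeta P'-P=5Q^2$. Hence $v_a=\zeta_a/(5P'(\zeta_a))=-\frac15\partial_\tau\zeta_a$, and for real $\tau$ the second component of $\beta^0$ is $-\frac1{10}\partial_\tau\mathcal I$. As a function of complex $\tau$, $\mathcal I$ is invariant under $\tau\mapsto e^{2\pi i/3}\tau$. Its Taylor expansion is therefore
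\[
\mathcal I(t,\tau)=\mathcal I(t,0)+|\tau|^2\sum\nolimits_+|\partial_\tau\zeta_a(t,0)|^2+O(|\tau|^3).
\]
So the second component of $\beta^0$ vanishes along $\tau=0$ and has a nonzero $\tau$-derivative there. The Jacobian in $(t,\tau)$ is triangular and invertible.

Finally, at the model $s=\zeta_a^3$ solves $s^2+5s-5=0$. Then $P'(\zeta_a)=3\zeta_a^2(2s+5)$ and $(2s+5)^2=45$, so
\[
\sum\nolimits_+\frac{Q(\zeta_a)}{P'(\zeta_a)^3}=\frac1{405}\sum_s\frac{s+1}{s^2(2s+5)}=\frac2{2025}.
\]
Here the sum over $s$ is minus the residue of $(s+1)/(s^2(s^2+5s-5))$ at $0$. A small ball now has all the stated properties.
\end{proof}

\subsection{Opening the heavy sites}

Fix an admissible word and let
\[
\Omega=\mathcal D\times\prod_{j\text{ heavy}}\mathcal U_{|q_j|}.
\]
A point of $\overline\Omega$ determines a configuration as follows. Each light site keeps its vortex. A heavy site $j$, with $d=|q_j|$, is replaced by vortices of charge $\sgn(q_j)S_a$ at the points
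\[
x_j+\eta_j\zeta_a,\qquad \eta_j=\frac{\sgn(q_j)\,\kappa_d}{\lambda_j(x)},
\]
where the $\zeta_a$ are the roots of the cluster attached to $j$. By Lemma~\ref{lem:sign}, $\eta_j$ is real and continuous in $x$, and $cn^{-3}\le|\eta_j|\le Cn^{-3}$. The configuration has $n$ distinct unit vortices, has total charge $\nu$, and is symmetric about the real axis.

\begin{proposition}\label{prop:open}
For every admissible word, some point of $\Omega$ determines a solution of System~\eqref{sys}.
\end{proposition}

\begin{proof}
We rewrite the system as $\Psi=0$ for a continuous map $\Psi$ on $\overline\Omega$, and compute the degree of $\Psi$. All the components of $\Psi$ defined below are real, by the mirror symmetry.

\emph{Step 1: the ambient flow.} Since $p_1=0$, the flow of the cluster at site $k$ differs from $q_k/(z-x_k)$ by $O(n^{-6}|z-x_k|^{-3})$ when $|z-x_k|\ge c_0/(2n)$. By Lemma~\ref{lem:gaps}(a), the flow of all vortices not belonging to site $j$ is then
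\begin{equation}\label{amb}
f_j(z)+O(n^{-3})\qquad\text{for }|z-x_j|\le c_0/(2n).
\end{equation}
At a light site, let $\tilde e_j$ be the left side of \eqref{sys}. Then $\tilde e_j=e_j+O(n^{-3})$.

Now fix a heavy site $j$, and write $d=|q_j|$ and $\eta=\eta_j$. Let $h(\zeta)$ be $\sgn(q_j)$ times the flow \eqref{amb} at $z=x_j+\eta\zeta$. It is holomorphic for $|\zeta|\le R_0:=c_0/(2n|\eta|)$, and $R_0$ is of order $n^2$. For $k\ge1$, Lemma~\ref{lem:gaps}(a) gives $|f_j^{(k)}|\le C_kn^{k+1}$ on the disc in \eqref{amb}, and $f_j(x_j)=O(1)$ by Lemma~\ref{lem:gaps}(b). Hence $|h|\le Cn$ for $|\zeta|\le R_0$. For bounded $\zeta$, Cauchy's estimates and the choice of $\eta$ give
\begin{equation}\label{taylor}
h(\zeta)=h_0+h_1\zeta+\kappa_d\eta\zeta^2+O(n^{-5}),
\end{equation}
with $h_0=\sgn(q_j)f_j(x_j)+O(n^{-3})=O(1)$ and $h_1=O(1/n)$.

\emph{Step 2: the equations of a cluster.} For the vortex at $x_j+\eta\zeta_a$, the left side of \eqref{sys} multiplied by $\eta$ is
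\[
\mathcal R_a=F_a+\eta w_a,\qquad w_a=x_j+\eta\bar\zeta_a+S_ah(\zeta_a)=O(1).
\]
Let $m_k=\sum\mathcal R_a\zeta_a^k$, and define $\rho$ like $\rho^0$, with $m_k$ in place of $m^0_k$. Put $\tilde e_j=m_0/\eta$ and $\beta_1=m_1/\eta^2$. From \eqref{low}, \eqref{taylor} and $p_1=0$ we obtain
\begin{gather}
\rho=\rho^0+O(n^{-3}),\qquad \tilde e_j=e_j+O(n^{-3}),\label{est1}\\
\beta_1=\mathcal I+\kappa_dp_3+\eta^{-1}(x_js_1+h_1p_2)+O(n^{-2}).\notag
\end{gather}
Suppose that $\rho=0$. Then $\rho^0=O(|\eta|)$, so $p_2$ and $s_2$ are $O(|\eta|)$ by Lemma~\ref{lem:model}. Moreover, $m_2=0$ and \eqref{low} give
\[
s_1=\eta\sum w_a\zeta_a^2=\eta\big(x_js_2+h_0p_2+O(1/n)\big)=O(|\eta|/n).
\]
Thus $\beta_1=\mathcal I+\kappa_dp_3+O(1/n)$ whenever $\rho=0$. For $d=2$ we put $\beta=\beta_1$.

For $d=3$ we need one more equation. Let
\[
\mathcal E(\zeta)=\exp\Big(-2\eta\int_0^\zeta\big(x_j+h(s)\big)ds\Big),\qquad
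\beta_2=\eta^{-2}\sum\nolimits_+v_a\mathcal E(\zeta_a)\mathcal R_a,
\]
and $\beta=(\beta_1,\beta_2)$. We have $|\mathcal E|\le C$ for $|\zeta|\le R_0$, and $\mathcal E(\zeta_a)=1+O(n^{-3})$. At a root of $P$ we have $F_a=P''/(2P')-Q'/Q$. The residue of $\mathcal EQ^2/P^2$ there is consequently
\[
v_a\mathcal E\Big(\frac{\mathcal E'}{\mathcal E}+\frac{2Q'}Q-\frac{P''}{P'}\Big)
=-2v_a\mathcal E(\zeta_a)\big(\mathcal R_a-\eta^2\bar\zeta_a\big).
\]
(For $\mathcal E=1$, this link between residues and forces underlies the recursions in \cite{BC,KWCC}.) Integration over $|\zeta|=R_0$ shows that the residues add up to $O(R_0^{-5})=O(n^{-10})$. Hence $\beta_2=\sum_+v_a\bar\zeta_a+O(n^{-3})$. For both values of $d$ we have shown that
\begin{equation}\label{est2}
\rho=0\quad\Longrightarrow\quad\beta=\beta^0+O(1/n).
\end{equation}

\emph{Step 3: no equation has been lost.} Suppose that $\tilde e_j$, $\rho$ and $\beta$ vanish. If $d=2$, then $m_0=\dots=m_3=0$, and all $\mathcal R_a$ vanish because the Vandermonde matrix is invertible. If $d=3$, then $m_0=\dots=m_7=0$, so $\sum\mathcal R_a/(\zeta-\zeta_a)=m_8/(PQ)$ and $\mathcal R_a=m_8/(PQ)'(\zeta_a)$. The equation $\beta_2=0$ becomes
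\[
m_8\sum\nolimits_+\mathcal E(\zeta_a)\frac{Q(\zeta_a)}{P'(\zeta_a)^3}=0 .
\]
The sum is nonzero by Lemma~\ref{lem:model}, so again all $\mathcal R_a$ vanish.

\emph{Step 4: the degree.} Indexing the pairs by the heavy sites, define on $\overline\Omega$
\[
\Psi=\big(\tilde e,(\rho,\beta)_j\big),\qquad
\Psi^1=\big(e,(\rho,\beta^0)_j\big),\qquad
\Psi^0=\big(e,(\rho^0,\beta^0)_j\big).
\]
Consider a zero of a convex combination of $\Psi$ and $\Psi^1$, or of $\Psi^1$ and $\Psi^0$. In the first case $\rho=0$ at every heavy site, so \eqref{est2} applies. In either case Steps 1 and 2 give
\[
\sum_j|e_j|=O(n^{-2}),\qquad |(\rho^0,\beta^0)_j|=O(1/n)\ \text{ for each heavy }j.
\]
For large $n$ such a point is not on $\partial\Omega$: we have $\sum|e_j|=1$ on $\partial\mathcal D$, and $|(\rho^0,\beta^0)|\ge c$ on $\partial\mathcal U_d$. So $\Psi$ and $\Psi^0$ have the same degree. The map $\Psi^0$ is a product, and its degree is $\pm1$ by Lemmas~\ref{lem:degree} and~\ref{lem:model}. Hence $\Psi$ has a zero, which solves \eqref{sys} by Step~3.
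\end{proof}

\section{Results}\label{sec:results}

\subsection{The number of configurations}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For every $\theta\in(0,1)$ there are $c>0$ and $n_0$ with the following property. If $M+N\ge n_0$ and $(M-N)^2\le\theta(M+N)$, then System~\eqref{sys} has at least $e^{c(M+N)}$ solutions, no two of which are congruent, even when the charges are ignored. They can be chosen non-collinear, with one mirror symmetry and no other nontrivial symmetry.
\end{theorem}

\begin{proof}
Consider the cells
\[
\mathsf X=\U^L\V\U^{L+1},\qquad \mathsf Y=\U^{L+1}\V\U^L,\qquad \mathsf Z=\U^L\W\U^L,
\]
of masses $4L+10$, $4L+10$ and $4L+13$. Lay out
\[
K=\Big\lfloor\frac{(1-3\varepsilon)n}{4L+10}\Big\rfloor
\]
slots in a row, each to be filled with $\mathsf X$ or $\mathsf Y$. Insert $\nu$ cells $\mathsf Z$ at fixed places, with at least $\lceil\Lambda/(4L+10)\rceil$ slots between any two. This is possible for large $n$, since $\nu\Lambda\le(1-4\varepsilon)n$ and $\nu\le\sqrt n$.

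The unused mass is at least $3\varepsilon n-C\sqrt n$, and it is even because $n-\nu=2N$. Use it up by placing $\U^a$ at the left end and $\U^{a'}$ at the right end, with $a\ge a'+2$ and $2a'\ge\varepsilon n$. The $2^K$ ways of filling the slots give $2^K$ admissible words, with different sequences $(|q_j|)$. None of these sequences is the reverse of itself or of another, since each begins with more light sites than any of them ends with.

Proposition~\ref{prop:open} gives a solution for each word. In it, two vortices belong to the same site if and only if they are within $n^{-2}$ of each other. Vortices at different sites $j,k$ are at distance $|x_j-x_k|+O(n^{-3})$, and the gaps between sites are at least $c_0/n$. An isometry between two of these solutions therefore maps sites to sites, preserves their numbers $q_j^2$ of vortices, and preserves or reverses their order. Reversal has been excluded, so the two words coincide. This gives $2^K\ge e^{cn}$ non-congruent solutions.

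By the same argument, an isometry of one solution onto itself fixes every light vortex. It is thus the identity or the reflection in the real axis. Finally, each cluster has non-real roots, so the solution is not collinear.
\end{proof}

By Lemma~\ref{lem:virial}, the theorem does not hold for $\theta=1$. None of these solutions is symmetric about the origin, a property that had been conjectured for all equilibria in \cite[Conjecture~3.2]{BK}.

\subsection{The finiteness question}

In \cite{DHKT}, System~\eqref{sys} is made algebraic by treating the conjugates as independent variables:
\begin{equation}\label{conj}
Z_j=-\sum_{k\ne j}\frac{S_jS_k}{z_j-z_k},\qquad z_j=-\sum_{k\ne j}\frac{S_jS_k}{Z_j-Z_k}.
\end{equation}
The symmetric system $h_0=h_1=\dots=0$ of \cite[Section~3]{DHKT} is derived from \eqref{conj} by algebraic manipulation alone, so every solution of \eqref{conj} satisfies it. The symmetries now include the complex scalings $(z,Z)\mapsto(tz,Z/t)$.

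\begin{theorem}\label{thm:infinite}
If $M=N\ge3$, then System~\eqref{conj} has infinitely many collision-free solutions up to symmetry. The same is true of the symmetric system.
\end{theorem}

\begin{proof}
Let $\gamma=(N-2)^2/N^2$ and, for small $b\ne0$,
\[
P=1+z+bz^{N-1}+\gamma bz^N,\qquad Q=1-z-bz^{N-1}+\gamma bz^N .
\]
These are Hirota's two-soliton functions \cite{Hirota}, of the type known to describe periodic vortex streets \cite{LY}. If $P_i,Q_i$ are their coefficients and $B$ is as in \eqref{tk}, then
\[
z^2B+z(PQ)'=\sum_{i,k}(i-k)^2P_iQ_kz^{i+k}=2b\big(N^2\gamma-(N-2)^2\big)z^N=0 ,
\]
since all other terms cancel in pairs.

As $b\to0$, one root of $P$ tends to $-1$ and the others are asymptotic to the solutions of $\gamma bz^{N-1}=-1$. One root of $Q$ tends to $1$ and the others are asymptotic to the solutions of $\gamma bz^{N-1}=1$. So the $2N$ roots $z_j$ are distinct and nonzero. Give the roots of $P$ charge $1$ and those of $Q$ charge $-1$. Taking residues in $B/(PQ)=-(PQ)'/(zPQ)$ gives the first half of \eqref{conj}, with $Z_j=1/(2z_j)$.

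For the second half, note that $\sum_{k\ne j}S_jS_k=-1$ because $M=N$. Hence
\[
\sum_{k\ne j}\frac{S_jS_k}{Z_j-Z_k}=\sum_{k\ne j}S_jS_k\Big(2z_j-\frac{2z_j^2}{z_j-z_k}\Big)=-2z_j+2z_j^2Z_j=-z_j .
\]
The ratio $\max|z_j|/\min|z_j|$ is invariant under all the symmetries and tends to infinity as $b\to0$. There are therefore infinitely many classes.
\end{proof}

The case $N=3$ is one of the two in which the computation reported in \cite{DHKT} did not terminate. The solutions in Theorem~\ref{thm:infinite} are not physical, since $Z_j=\bar z_j$ would force all the $|z_j|$ to be equal.

\section{Connection to the refined particle models}\label{sec:refined}

More accurate descriptions of a condensate let the precession frequency depend on the distance to the center, and let the background density screen the interactions; see \cite[Section~2]{DHKT}. After rescaling, their steady states solve a system of the form
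\begin{equation}\label{refined}
\omega_\delta(|z_j|)\,\bar z_j+\sum_{k\ne j}\chi_\delta(|z_j|,|z_k|)\frac{S_jS_k}{z_j-z_k}=0 .
\end{equation}
We assume that $\omega_\delta$ and $\chi_\delta$ are real and continuous, and tend to $1$ uniformly on bounded sets as $\delta\to0$. The standard example is $\omega_\delta(r)=(1-\delta r^2)^{-1}$ with $\chi_\delta=1$.

\begin{corollary}
Let $M,N$ and $c$ be as in Theorem~\ref{thm:main}. There is $\delta_0=\delta_0(M,N)>0$ such that System~\eqref{refined} has at least $e^{c(M+N)}$ pairwise non-congruent solutions for $0<\delta<\delta_0$.
\end{corollary}

\begin{proof}
The components of $\Psi$ are linear combinations of the left sides of \eqref{sys}, with coefficients that are bounded on the compact set $\overline\Omega$. Form the same combinations of the left sides of \eqref{refined}. The resulting map is real by mirror symmetry, and it tends uniformly to $\Psi$ as $\delta\to0$. For small $\delta$ it thus has degree $\pm1$, for each of the finitely many words. Step~3 of Proposition~\ref{prop:open} and the proof of Theorem~\ref{thm:main} apply unchanged.
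\end{proof}

\section{Conclusions \& Future Challenges}

The lists of stationary configurations are short for five vortices or fewer. We have shown that they become exponentially long whenever $(M-N)^2/(M+N)$ stays bounded away from its critical value $1$, and that exponentially many entries have no rotational symmetry. We have also shown that the algebraic systems used to compute these lists can contain curves of inequivalent solutions, already for six vortices. A complete computation must therefore allow for components of positive dimension.

Several questions remain. We have not decided whether the physical System~\eqref{sys} always has finitely many solutions up to symmetry, which is the other half of \cite[Question~1]{DHKT}. We have not estimated $c$ or $n_0$, we have no matching upper bound, and our count does not cover the regime $(M-N)^2/(M+N)\to1$. Finally, our results concern the particle models only. The clusters have diameter of order $n^{-3}$, so they can be expected in the Gross--Pitaevskii equation only when the vortex cores are much smaller than that. Their persistence there, and their stability, are left open.

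\begin{thebibliography}{99}

\bibitem{AM} M. Adler and J. Moser, On a class of polynomials connected with the Korteweg--de Vries equation, \emph{Comm. Math. Phys.} 61 (1978), 1--30.

\bibitem{BHK} A. M. Barry, F. Hajir and P. G. Kevrekidis, Generating functions, polynomials and vortices with alternating signs in Bose--Einstein condensates, arXiv:1407.7965.

\bibitem{BK} A. M. Barry and P. G. Kevrekidis, Few-particle vortex cluster equilibria in Bose--Einstein condensates: existence and stability, arXiv:1306.1545.

\bibitem{BC} J. L. Burchnall and T. W. Chaundy, A set of differential equations which can be solved by polynomials, \emph{Proc. London Math. Soc.} 30 (1930), 401--414.

\bibitem{Deimling} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

\bibitem{DK} M. V. Demina and N. A. Kudryashov, Vortices and polynomials: nonuniqueness of the Adler--Moser polynomials for the Tkachenko equation, arXiv:1112.4350.

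\bibitem{DHKT} E. Dufresne, H. A. Harrington, P. G. Kevrekidis and P. Tripoli, On some configurations of oppositely charged trapped vortices in the plane, arXiv:1810.11529. Journal version, with J. D. Hauenstein: \emph{Adv. Appl. Math.} (2021), 102099. Our citations refer to the arXiv version.

\bibitem{Hirota} R. Hirota, Exact solution of the modified Korteweg--de Vries equation for multiple collisions of solitons, \emph{J. Phys. Soc. Japan} 33 (1972), 1456--1458.

\bibitem{KFC} P. G. Kevrekidis, D. J. Frantzeskakis and R. Carretero-Gonz\'alez, \emph{The Defocusing Nonlinear Schr\"odinger Equation}, SIAM, 2015.

\bibitem{KWCC} V. S. Krishnamurthy, M. H. Wheeler, D. G. Crowdy and A. Constantin, A transformation between stationary point vortex equilibria, \emph{Proc. R. Soc. A} 476 (2020).

\bibitem{LY} I. Loutsenko and O. Yermolayeva, Vortices and factorization, arXiv:2403.07537.

\bibitem{ONeil} K. A. O'Neil, Clustered equilibria of point vortices, \emph{Regul. Chaotic Dyn.} 16 (2011), 555--561.

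\bibitem{Palmore} J. I. Palmore, Relative equilibria of vortices in two dimensions, \emph{Proc. Natl. Acad. Sci. USA} 79 (1982), 716--718.

\bibitem{Roberts} G. E. Roberts, Morse theory and relative equilibria in the planar $n$-vortex problem, arXiv:1709.01242.

\bibitem{Xue} J. Xue, Generic finiteness of rotating relative equilibria in the planar $N$-vortex problem, arXiv:2611.19478.

\end{thebibliography}

\end{document}
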